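\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calI}{\mathcal{I}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Large-time limit of many-server fluid equations]
{A Short Proof of the Large-time Limit of the Fluid Equations
for Many-Server Queues with Reneging}
\author{Claude}
\date{Autonomous unpublished manuscript}

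\subjclass[2020]{Primary: 60K25, 90B22; Secondary: 60K05, 45M05.}
\keywords{many-server queues, reneging, fluid limits, measure-valued
equations, renewal equation, large-time behavior, random fixed points}

\begin{abstract}
The fluid limit of a many-server queue with reneging solves a coupled pair of
measure-valued transport equations. Atar, Kang, Kaspi and Ramanan determined
its large-time behavior by separate arguments for subcritical traffic, for
decreasing service hazard rates, and for service hazard rates bounded away from
zero and infinity. One short argument is given here for all of these cases.
Truncating the rate of entry into service at the arrival rate shows, in a few
lines, that the mass of busy servers has finite total variation on
$[0,\infty)$. The entry rate therefore solves a linear renewal equation with
integrable forcing, and the key renewal theorem applies. The argument needs no
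monotonicity or bounds on the hazard rate. At every traffic intensity,
including the critical one, it shows that each solution approaches the set of
invariant states, with both measures converging in total variation. When the
invariant state is unique, so is the random fixed point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background, Motivation and Results}

This paper concerns the large-time behavior of the fluid model of the GI/G/N+G
queue. In that queue $N$ servers process jobs in order of arrival, and a
waiting job leaves when its patience runs out. A fluid model with general
service and patience distributions was proposed by Whitt \cite{Whi06}. We use
the formulation of Kang and Ramanan \cite{KanRam10}, who derived it as a law of
large numbers limit, building on the work of Kaspi and Ramanan \cite{KasRam11}
on queues without reneging. The state consists of the total mass $X(t)$, a
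measure $\nu_t$ that records the ages of the jobs in service, and a measure
$\eta_t$ that records the times since arrival of the jobs whose patience has
not expired. The service capacity and the mean service time equal $1$, and the
arrival rate is $\la$. The main obstacle is the boundary condition for $\nu$.
Fluid enters service at rate $\la$ while the busy mass $B(t)$ is below $1$, and
at the departure rate while $B(t)=1$. There is no a priori bound on the number
of switches between these two rules.

The result we reprove is the main theorem of Atar, Kang, Kaspi and Ramanan
\cite[Theorem 3.2]{AKKR}, which is recalled in Remark \ref{rem-compare}. Its
proof has three branches. For $\la<1$ it estimates $X$ directly. For $\la>1$
and a service hazard rate bounded away from zero and infinity, it follows a
relative entropy functional through the excursions of $B$ below $1$. For
$\la\ge1$ and a decreasing hazard rate, it uses concavity of the renewal
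function to improve a lower bound on $B$ recursively. The last branch draws on
Long and Zhang \cite{LonZha14}, who studied a fluid model based on residual
times under a convexity or concavity condition on the renewal function. (The
first preprint version of \cite{LonZha14} states convergence without that
condition, by an argument that passes from time averages to pointwise limits.
We do not rely on it.) Without reneging, convergence for $\la<1$, and for
$\la=1$ under a second moment condition, goes back to \cite{KasRam11}. More
recently, Kang \cite{Kan26} has treated $\la\ge1$ for a broad class of service
distributions by means of nonlinear Volterra equations. Our knowledge of
\cite{Kan26} is limited to its abstract and opening, so we attempt no
comparison with its hypotheses.

Our proof rests on one observation. Let $k$ be the rate of entry into service
and $D'$ the departure rate. Under either boundary rule,
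\[
(B')^+=k\wedge\la-D'\wedge\la .
\]
Since $D'$ dominates the convolution of $k$ with the service density, the
integral of the right-hand side over any interval $[0,t]$ is at most $\la$.
Hence $B'$ is integrable on $[0,\infty)$, however often the rule switches
(Lemma \ref{lem-key}). The equation for $k$ is then a linear renewal equation
with integrable forcing, which gives the limit of $\nu_t$. What remains is a
scalar differential equation for the queue, with a monotone drift and a
vanishing perturbation.

The outcome, Theorem \ref{th-main}, contains \cite[Theorem 3.2]{AKKR}. It also
dispenses with the two hazard rate conditions and gives convergence of the
whole state when $\la=1$. A unified proof and both of these extensions were
asked for in \cite[Section 1.1]{AKKR}. Only two outside results are used, both
linear and both also used in \cite{AKKR}: the solution formula for the
transport equation (Theorem \ref{th-transport}) and the key renewal theorem
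(Theorem \ref{th-krt}). The multiclass model of \cite[Section 5]{AKKR} is not
considered.

Several ingredients have precedents. The renewal equation for the entry process
appears in \cite{KasRam11,LonZha14,AKKR}. The expression of the equilibrium
reneging rate as a function of the queue length appears in
\cite{LonZha14,AKKR}. The truncation of $k$ is in the spirit of the general
relative entropy method of Michel, Mischler and Perthame \cite{MMP05} for
linear age-structured equations. The step for which we know no earlier source
is the use of this truncation to bound the variation of $B$.

\subsection{Consequences for Stationary Distributions of $N$-server Queues}

The scaled stationary distributions of the $N$-server systems are tight
\cite{KanRam12}. As explained in \cite[Remark 3.3]{AKKR}, their subsequential
limits are random fixed points of the fluid equations, so the sequence
converges if there is only one random fixed point. By Theorem
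\ref{th-main}(4), this is so whenever the invariant state is unique. The
argument of that remark therefore applies without the two hazard rate
conditions, its other hypotheses being unchanged.

\subsection{Organization of the Paper}

Section \ref{sec-fluid} sets up the fluid equations and their invariant states.
Section \ref{sec-main} states the theorem, and Section \ref{sec-proof} proves
it.

\subsection{Notation}

We write $\R_+=[0,\infty)$, $a\wedge b=\min(a,b)$ and $a^+=\max(a,0)$. The
space $\calM_F[0,H)$ of finite nonnegative measures on $[0,H)$ carries the weak
topology, and its elements are also viewed as measures on $\R_+$. We write
$\lan\psi,\mu\ran=\int\psi\,d\mu$, $\one$ for the constant function $1$, and
$\|\mu\|$ for the total variation norm of a signed measure. For
$\mu\in\calM_F[0,H)$ let
\[
F^\mu(x)=\mu[0,x],\qquad (F^\mu)^{-1}(y)=\inf\{x>0:F^\mu(x)\ge y\},
\]
with $\inf\emptyset=\infty$. The quantile function $(F^\mu)^{-1}$ maps Lebesgue
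measure on $(0,\lan\one,\mu\ran)$ to $\mu$. Convolutions are taken on $\R_+$:
$(f_1*f_2)(t)=\int_0^tf_1(t-u)f_2(u)\,du$, and
$(\mu*f)(t)=\int_{[0,t]}f(t-u)\,\mu(du)$ for a measure $\mu$.

\section{Fluid Equations and Random Fixed Points}\label{sec-fluid}

\subsection{Fluid Equations}

Let $G^s$ and $G^r$ be the distribution functions of the service and patience
times. For $G\in\{G^s,G^r\}$, with superscripts attached as needed, put
$\bar G=1-G$ and $H=\sup\{x:G(x)<1\}$. The following standing assumption is
\cite[Assumption 2.1]{AKKR}.

\begin{assumption}\label{ass-main}
Each $G\in\{G^s,G^r\}$ satisfies $G(0)=0$ and has a density $g$, and
\[
\int_0^\infty\bar G^s(x)\,dx=1,\qquad \int_0^\infty\bar G^r(x)\,dx<\infty .
\]
Each hazard rate $h=g/\bar G$ is bounded or lower semicontinuous on some
interval $(\bar H,H)$ with $\bar H<H$.
\end{assumption}

The last condition belongs to the existence theory and plays no part in our
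arguments. We set $g=h=0$ on $[H,\infty)$, so that $g=h\bar G$ everywhere.

Let $G\in\{G^s,G^r\}$, and let $Z$ be c\`adl\`ag and locally of bounded
variation, with $Z(0)=0$. A c\`adl\`ag path $\xi$ in $\calM_F[0,H)$ \emph{solves
the transport equation for} $(G,Z)$ if, for all $t\ge0$, we have
$\int_0^t\lan h,\xi_u\ran\,du<\infty$ and, for all
$\varphi\in C^1_c([0,H)\times\R_+)$,
\begin{align*}
\lan\varphi(\cdot,t),\xi_t\ran=\lan\varphi(\cdot,0),\xi_0\ran
&+\int_0^t\lan(\varphi_x+\varphi_t-h\varphi)(\cdot,u),\xi_u\ran\,du\\
&+\int_0^t\varphi(0,u)\,dZ(u).
\end{align*}
The state space of the fluid model is
\[
\mathfrak S=\{(x,\nu,\eta)\in\R_+\times\calM_F[0,H^s)\times\calM_F[0,H^r):
\lan\one,\nu\ran=x\wedge1\}.
\]

\begin{definition}[Fluid equations \cite{KanRam10,AKKR}]\label{def-fluid}
Given a c\`adl\`ag path $(X,\nu,\eta)$ in $\mathfrak S$, define
\begin{gather*}
B(t)=\lan\one,\nu_t\ran=X(t)\wedge1,\qquad Q(t)=X(t)-B(t)=(X(t)-1)^+,\\
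D(t)=\int_0^t\lan h^s,\nu_u\ran\,du,\qquad K(t)=B(t)-B(0)+D(t),\\
R(t)=\int_0^t\int_0^{Q(u)}h^r\big((F^{\eta_u})^{-1}(y)\big)\,dy\,du .
\end{gather*}
The path \emph{solves the fluid equations} with arrival rate $\la\ge0$ if $\nu$
solves the transport equation for $(G^s,K)$, $\eta$ solves the transport
equation for $(G^r,t\mapsto\la t)$, and for all $t\ge0$,
\begin{equation}\label{eq-X}
X(t)=X(0)+\la t-D(t)-R(t),\qquad Q(t)\le\lan\one,\eta_t\ran .
\end{equation}
\end{definition}

Here $B$ and $Q$ are the masses in service and in queue, while $K$, $D$ and $R$
are the cumulative masses that have entered service, completed service and
reneged. We first read off the boundary rule, which is well known
\cite{KasRam11,KanRam10}.

\begin{lemma}\label{lem-rates}
For any solution, $B,Q,D,K,R$ are locally absolutely continuous, and
\begin{equation}\label{eq-balance}
K(t)+Q(t)+R(t)=Q(0)+\la t .
\end{equation}
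The entry rate $k:=K'=D'+B'$ satisfies
\begin{equation}\label{eq-rule}
k=\la\ \text{ a.e.\ on }\{B<1\},\qquad k=D'\ \text{ a.e.\ on }\{B=1\}.
\end{equation}
In particular, $k\ge0$ a.e.
\end{lemma}

\begin{proof}
The functions $D$ and $R$ are indefinite integrals. By \eqref{eq-X}, $X$ is
locally absolutely continuous, and hence so are $B$, $Q$ and $K$. Equation
\eqref{eq-balance} is a rearrangement of \eqref{eq-X}. On the open set
$\{B<1\}$ we have $Q=0$, so $Q'=R'=0$ and $k=\la$ a.e.\ there. On $\{B=1\}$ the
function $B$ is at its maximum, so $B'=0$ a.e.\ there.
\end{proof}

The linear transport equation is solved along characteristics.

\begin{theorem}[{\cite[Theorem 4.1]{KasRam11}}]\label{th-transport}
If $\xi$ solves the transport equation for $(G,Z)$, then for all $t\ge0$ and
$\psi\in C_c[0,H)$,
\[
\lan\psi,\xi_t\ran=\int\psi(x+t)\frac{\bar G(x+t)}{\bar G(x)}\,\xi_0(dx)
+\int_0^t\psi(t-u)\bar G(t-u)\,dZ(u).
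\]
\end{theorem}

The first integral defines a measure $\hat\xi_t$, the surviving part of the
initial mass, which is carried by $[t,\infty)$. By dominated convergence and
Tonelli's theorem, respectively,
\begin{equation}\label{eq-old}
\lim_{t\to\infty}\|\hat\xi_t\|=0,\qquad
\int_0^\infty\lan h,\hat\xi_t\ran\,dt
=\int\!\!\int_0^\infty\frac{g(x+t)}{\bar G(x)}\,dt\,\xi_0(dx)=\|\xi_0\|.
\end{equation}
For a solution of the fluid equations, Theorem \ref{th-transport} gives the
identities of measures
\begin{align}
\nu_t(dx)&=\hat\nu_t(dx)+1_{[0,t)}(x)\,\bar G^s(x)\,k(t-x)\,dx,\label{eq-nu}\\
\eta_t(dx)&=\hat\eta_t(dx)+1_{[0,t)}(x)\,\la\bar G^r(x)\,dx.\label{eq-eta}
\end{align}
Put $z^s(t)=\lan h^s,\hat\nu_t\ran$ and $z^r(t)=\lan h^r,\hat\eta_t\ran$. Both
are nonnegative and, by \eqref{eq-old}, integrable on $\R_+$. Integrating $h^s$
against \eqref{eq-nu} yields
\begin{equation}\label{eq-D}
D'=z^s+g^s*k\quad\text{a.e.}
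\end{equation}

\subsection{Invariant States and Random Fixed Points}

Let
\[
\rho=\la\wedge1,\qquad\nu_*(dx)=\bar G^s(x)\,dx,\qquad
\eta_*(dx)=\bar G^r(x)\,dx .
\]
For $\la\ge1$ define, with $G^r(\infty)=1$,
\[
\Phi(q)=\la\,G^r\big((F^{\la\eta_*})^{-1}(q)\big),\qquad q\ge0 .
\]
Since $F^{\la\eta_*}$ is continuous and strictly increasing on $[0,H^r)$, the
function $\Phi$ is continuous and nondecreasing, with $\Phi(0)=0$ and
$\Phi(q)=\la$ for $q\ge\la\|\eta_*\|$. The substitution $y=F^{\la\eta_*}(x)$
gives
\begin{equation}\label{eq-Phi}
\Phi(q)=\int_0^qh^r\big((F^{\la\eta_*})^{-1}(y)\big)\,dy,
\qquad0\le q\le\la\|\eta_*\| .
\end{equation}
The set $J=\{q\ge0:\Phi(q)=\la-1\}$ is a nonempty compact interval. Define
\[
\calX_\la=\begin{cases}\{\la\}&\text{if }\la<1,\\ 1+J&\text{if }\la\ge1,
\end{cases}
\qquad\quad
\calI_\la=\{(x,\rho\nu_*,\la\eta_*):x\in\calX_\la\}.
\]
This is the invariant manifold of \cite{KanRam12,AKKR}. The constant path at
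any point of $\calI_\la$ solves the fluid equations. Indeed, it has
$K(t)=D(t)=\rho t$ and $R(t)=(\la-\rho)t$, and the transport equations follow
by integration by parts from $\bar G'=-h\bar G$.

\begin{definition}[\cite{AKKR}]
A probability measure $\mu$ on $\mathfrak S$ is a \emph{random fixed point} if
every random initial condition with law $\mu$ starts a process whose paths
solve the fluid equations and whose law at each time $t\ge0$ is $\mu$.
\end{definition}

In particular, $\delta_z$ is a random fixed point for every $z\in\calI_\la$.

\section{Main Result}\label{sec-main}

\begin{theorem}\label{th-main}
Let Assumption \ref{ass-main} hold and let $\la\ge0$. Every solution
$(X,\nu,\eta)$ of the fluid equations with arrival rate $\la$ satisfies, as
$t\to\infty$,
\begin{equation}\label{eq-main}
\|\nu_t-\rho\nu_*\|\to0,\qquad\|\eta_t-\la\eta_*\|\to0,\qquad
\dist(X(t),\calX_\la)\to0 .
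\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item If $\la<1$, then $(X(t),\nu_t,\eta_t)\to(\la,\la\nu_*,\la\eta_*)$.
\item If $\la>1$, then $B(t)=1$ for all sufficiently large $t$. If in addition
$h^s$ is bounded, then $\lan h^s,\nu_t\ran\to1$.
\item If $\la=1$, then $B(t)\to1$.
\item Every random fixed point is concentrated on $\calI_\la$. If $\calI_\la$
consists of one point $z_*^\la$, as it always does for $\la<1$, then
$\delta_{z_*^\la}$ is the unique random fixed point.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-compare}
Theorem 3.2 of \cite{AKKR} uses the conditions (a) $h^s$ is bounded away from
zero and infinity, and (b) $h^s:[0,H^s)\to\R_+$ is nonincreasing. Under either
one, $h^s$ is bounded. (As in \cite[Remark 2.2]{AKKR}, such conditions refer to
a chosen version of $h^s$.) That theorem asserts the following.
\begin{itemize}
\item For $\la<1$: statement (1), and uniqueness of the random fixed point.
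\item For $\la>1$, under (a) or (b): both conclusions of (2), and weak
convergence of $\nu_t$ and $\eta_t$, with $\nu_t$ converging in total variation
under (a).
\item For $\la=1$, under (b): statement (3), and weak convergence of $\eta_t$.
\item In the last two cases: uniqueness of the random fixed point if
$\calI_\la$ is a single point.
\end{itemize}
Each of these assertions is contained in Theorem \ref{th-main}.
\end{remark}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

Fix $\la\ge0$ and a solution $(X,\nu,\eta)$ of the fluid equations.

\subsection{The Busy Mass has Finite Variation}

\begin{lemma}\label{lem-key}
We have $\int_0^\infty|B'(t)|\,dt\le2\la+1$.
\end{lemma}

\begin{proof}
Let $m=k\wedge\la$. Then $g^s*m\le\la$, and $g^s*m\le g^s*k\le D'$ a.e.\ by
\eqref{eq-D}. We claim that a.e.,
\begin{equation}\label{eq-key}
(B')^+=m-D'\wedge\la\le m-g^s*m .
\end{equation}
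The inequality has just been shown, and the equality follows from
\eqref{eq-rule}: on $\{B<1\}$ we have $m=\la$ and $B'=\la-D'$, while on
$\{B=1\}$ we have $m=D'\wedge\la$ and $B'=0$. Integrating \eqref{eq-key} and
using Fubini's theorem,
\[
\int_0^t(B')^+\,du\le\int_0^tm(u)\big(1-G^s(t-u)\big)\,du
\le\la\int_0^\infty\bar G^s(x)\,dx=\la .
\]
Since $|B'|=2(B')^+-B'$ and $0\le B\le1$, the lemma follows.
\end{proof}

\begin{remark}
The function $m-g^s*m$ is the derivative of $\bar G^s*m$, which by
\eqref{eq-nu} is the mass that $\nu_t-\hat\nu_t$ has in common with $\la\nu_*$.
Thus \eqref{eq-key} says that this bounded overlap never decreases, and that it
grows at least as fast as $B$.
\end{remark}

\subsection{Convergence of the Measures}

Let $U=\sum_{n\ge0}(G^s)^{*n}$ be the renewal measure of $G^s$, including the
unit mass at $0$. It is finite on bounded sets. Because $G^s$ is nonarithmetic
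with mean $1$, the key renewal theorem \cite[Section V.4]{Asm03} applies. We
need only the following case.

\begin{theorem}[Key renewal theorem]\label{th-krt}
If $\phi:\R_+\to\R$ is continuous with compact support, then
$(U*\phi)(t)\to\int_0^\infty\phi(x)\,dx$ as $t\to\infty$.
\end{theorem}

A routine approximation gives a version for integrable forcing.

\begin{lemma}\label{lem-renewal}
Let $f\in L^1(\R_+)$ and $b=\int_0^\infty f(x)\,dx$. If $w$ is locally
integrable and $w=f+g^s*w$ a.e., then $(\bar G^s*|w-b|)(t)\to0$ as
$t\to\infty$.
\end{lemma}

\begin{proof}
Iterating the equation gives $w=U*f$ a.e., since the remainder after $n$ steps
has norm at most $(G^s)^{*n}(t)\int_0^t|w|\,du\to0$ in $L^1[0,t]$. Given
$\eps>0$, choose $\phi\in C_c(\R_+)$ with $\int_0^\infty|f-\phi|\,dx\le\eps$,
and let $c=\int_0^\infty\phi\,dx$. Then
\[
|w-b|\le U*|f-\phi|+|U*\phi-c|+\eps\quad\text{a.e.}
\]
Convolve this with $\bar G^s$. The telescoping identity $U*\bar G^s=\one$ shows
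that the first term contributes $\int_0^t|f-\phi|\,dx\le\eps$. The second term
is locally bounded and tends to $0$ by Theorem \ref{th-krt}, so its
contribution tends to $0$ by dominated convergence. The third contributes at
most $\eps$. Hence $\limsup_{t\to\infty}(\bar G^s*|w-b|)(t)\le2\eps$.
\end{proof}

\begin{proposition}\label{prop-measures}
As $t\to\infty$,
\[
\|\eta_t-\la\eta_*\|\to0,\qquad\|\nu_t-\rho\nu_*\|\to0,\qquad
\int_t^{t+1}|k(u)-\rho|\,du\to0 .
\]
\end{proposition}

\begin{proof}
The first limit is immediate from \eqref{eq-old} and \eqref{eq-eta}. Next, by
\eqref{eq-D},
\[
k=D'+B'=(z^s+B')+g^s*k\quad\text{a.e.},
\]
and $z^s+B'$ is integrable by Lemma \ref{lem-key}. Lemma \ref{lem-renewal}
provides a constant $b$ with $(\bar G^s*|k-b|)(t)\to0$. By \eqref{eq-old} and
\eqref{eq-nu},
\[
\|\nu_t-b\nu_*\|\le\|\hat\nu_t\|+(\bar G^s*|k-b|)(t)
+|b|\int_t^\infty\bar G^s(x)\,dx\to0 .
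\]
Also $\bar G^s(1)>0$, because $G^s$ is continuous with mean $1$. Therefore
\begin{equation}\label{eq-local}
\int_t^{t+1}|k(u)-b|\,du\le\frac{(\bar G^s*|k-b|)(t+1)}{\bar G^s(1)}\to0 .
\end{equation}

It remains to identify $b$. Since $B(t)\to b$, we have $b\le1$. By
\eqref{eq-local}, $K(t)/t\to b$, so \eqref{eq-balance} gives $b\le\la$. If
$b<1$, then $B(t)<1$ for all large $t$. In that case $k(t)=\la$ for a.e.\ large
$t$ by \eqref{eq-rule}, and $b=\la$ by \eqref{eq-local}. Hence
$b=\la\wedge1=\rho$.
\end{proof}

\subsection{Convergence of the Queue}

\begin{proposition}\label{prop-queue}
If $\la\ge1$, then $\dist(Q(t),J)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: a scalar equation for $Q$.} Let $q_t=\la\eta_*[0,t)$. By
\eqref{eq-eta}, $(F^{\eta_t})^{-1}(y)$ equals $(F^{\la\eta_*})^{-1}(y)$ for
$0<y<q_t$, and equals $(F^{\hat\eta_t})^{-1}(y-q_t)$ for
$q_t<y<\lan\one,\eta_t\ran$. Split the integral that defines $R'(t)$ at $q_t$.
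By \eqref{eq-Phi}, the part below $q_t$ equals $\Phi(Q(t)\wedge q_t)$. Since
$Q(t)\le\lan\one,\eta_t\ran$, the part above $q_t$ lies between $0$ and
$\lan h^r,\hat\eta_t\ran=z^r(t)$. Furthermore,
\[
0\le\Phi(Q(t))-\Phi(Q(t)\wedge q_t)\le\la-\Phi(q_t)=\la\bar G^r(t).
\]
Thus $|R'-\Phi(Q)|\le z^r+\la\bar G^r$ a.e., and \eqref{eq-balance} gives
\begin{equation}\label{eq-ode}
Q'=\la-1-\Phi(Q)+e,\qquad\text{where }\ |e|\le|k-1|+z^r+\la\bar G^r
\ \text{ a.e.}
\end{equation}
As $z^r$ and $\bar G^r$ are integrable, Proposition \ref{prop-measures} shows
that $\int_t^{t+1}|e|\,du\to0$.

\emph{Step 2: the drift points toward $J$.} Let $V=\dist(Q,J)$ and fix
$\eps>0$. Since $\Phi$ is nondecreasing and equals $\la-1$ exactly on $J$,
\eqref{eq-ode} shows that there is $\gamma>0$ with $V'\le-\gamma+|e|$ a.e.\ on
$\{V>\eps\}$. Choose $T$ such that the integral of $|e|$ over every unit
interval in $[T,\infty)$ is at most $\eps\wedge(\gamma/2)$. If $T\le u\le t$
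and $V>\eps$ on $(u,t)$, then
\begin{equation}\label{eq-drift}
V(t)\le V(u)-\gamma(t-u)+(t-u+1)\Big(\eps\wedge\frac\gamma2\Big)
\le V(u)+\eps-\frac\gamma2(t-u).
\end{equation}
Because $V\ge0$, it follows that $V(T_1)\le\eps$ for some $T_1\ge T$. For
$t\ge T_1$, apply \eqref{eq-drift} with $u$ the last time in $[T_1,t]$ at which
$V\le\eps$. This gives $V(t)\le2\eps$.
\end{proof}

\subsection{Conclusion and Uniqueness of Random Fixed Points}

\begin{proof}[Proof of Theorem \ref{th-main}]
Proposition \ref{prop-measures} gives the first two limits in \eqref{eq-main},
and hence $B(t)\to\rho$. If $\la<1$, then $X(t)=B(t)$ for large $t$, so
$X(t)\to\la$. If $\la\ge1$, then $X=B+Q$ approaches $1+J=\calX_\la$ by
Proposition \ref{prop-queue}. This proves \eqref{eq-main}, (1) and (3).

If $\la>1$, then $\Phi(0)=0<\la-1$, so $\min J>0$. Hence $Q(t)>0$, and
therefore $B(t)=1$, for all large $t$. If $h^s$ is bounded, then, since
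$\lan h^s,\nu_*\ran=\int_0^\infty g^s\,dx=1$,
\[
|\lan h^s,\nu_t\ran-1|\le\|\nu_t-\nu_*\|\,\sup_xh^s(x)\to0 .
\]
This proves (2).

For (4), define on $\mathfrak S$ the function
\[
\Delta(x,\nu,\eta)=1\wedge\big(\dist(x,\calX_\la)+\|\nu-\rho\nu_*\|
+\|\eta-\la\eta_*\|\big).
\]
It is lower semicontinuous, hence Borel, and it vanishes exactly on
$\calI_\la$. Let $\mu$ be a random fixed point and $(X,\nu,\eta)$ an associated
process. Applying \eqref{eq-main} to each path and using bounded convergence,
\[
\int\Delta\,d\mu=\mathbb E\big[\Delta(X(t),\nu_t,\eta_t)\big]\to0
\qquad\text{as }t\to\infty .
\]
The left-hand side does not depend on $t$, so $\mu(\calI_\la)=1$. If
$\calI_\la=\{z_*^\la\}$, then $\mu=\delta_{z_*^\la}$, and this measure was seen
in Section \ref{sec-fluid} to be a random fixed point.
\end{proof}

\end{document}
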